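\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[matrix,arrow]{xy}
\usepackage{hyperref}

\let\ot\otimes
\let\mc\mathcal
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\inn}{in}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PD}{\mathbf{PD}}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{Short proofs for non-surjective Milnor patching diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A square of rings is a Milnor patching diagram when finitely generated projective modules can be glued over it. Grebennikov answered a question of Landsburg by constructing non-surjective squares of this kind, and partly classified them. We give shorter, self-contained proofs of his theorems, using neither the theory of Towber rings nor the Smith normal form. We also deduce his theorem on other categories of modules from the fact that an equivalence preserves cokernels.
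\end{abstract}

\maketitle

\section{Introduction}

All rings are commutative and unital. This note concerns commutative squares of rings
$$
    \mc{F} = \vcenter{\xymatrix{R \ar[r]^{g_1} \ar[d]^{g_2} & R_1 \ar[d]^{h_1} \\ R_2 \ar[r]^{h_2} & S}},
$$
and follows the terminology of Grebennikov \cite{G}.

\begin{definition}
The square $\mc{F}$ is \textit{cartesian} if $(g_1,g_2)$ maps $R$ bijectively onto the set of pairs $(r_1,r_2)\in R_1\times R_2$ with $h_1(r_1)=h_2(r_2)$. It is \textit{surjective} if $S=h_1(R_1)+h_2(R_2)$.
\end{definition}

A \textit{patching datum} $(M_1,M_2,\zeta)$ consists of $R_i$-modules $M_i$ and an $S$-linear isomorphism $\zeta\colon M_1\ot_{R_1}S\to M_2\ot_{R_2}S$. Patching data form a category $\PD(\mc{F})$, whose morphisms are pairs of linear maps compatible with these isomorphisms. An $R$-module $M$ gives the datum
$$
    \FF(M)=(M\ot_R R_1,\ M\ot_R R_2,\ \id).
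$$
One calls $\mc{F}$ a \textit{Milnor patching diagram} if $\FF$ is an equivalence from finitely generated projective $R$-modules to data with $M_1$ and $M_2$ finitely generated projective. The following condition of Landsburg \cite{L92} is sufficient for this, by Milnor's argument \cite[\S2]{M}.

\begin{definition}
A cartesian square is a \textit{strong Milnor patching diagram} if, for all $n$ and all $A\in\GL_n(S)$, the block matrix $\diag(A,A^{-1})$ belongs to $h_1(\GL_{2n}(R_1))\,h_2(\GL_{2n}(R_2))$.
\end{definition}

Landsburg \cite[Proposition 2.3]{L} showed that a Milnor patching diagram with $R$ Noetherian is surjective, unless some maximal localization of $R$ is regular of dimension $2$. He asked whether the exception is necessary. The main theorem of \cite{G} answers this in terms of a notion of Estes and Matijevic \cite{EM}.

\begin{definition}
A ring $R$ has \textit{determinant-induced factorization} if, whenever a non-zero-divisor $b$ divides the determinant of $C\in\Mat_n(R)$, one can write $C=AB$ in $\Mat_n(R)$ with $\det B=b$.
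\end{definition}

\begin{theorem}[{\cite[Theorem 1.6]{G}}]
\label{thm:examples}
Let $x,y\in R$ be non-zero-divisors, with $y$ also a non-zero-divisor on $R/(x)$, and put
$$
    \mc{L}(R,x,y)=\vcenter{\xymatrix{R \ar[r] \ar[d] & R_x \ar[d] \\ R_y \ar[r] & R_{xy}}}.
$$
\begin{enumerate}
\item[1.] If $R$ has determinant-induced factorization, this is a strong Milnor patching diagram.
\item[2.] If $(x,y)\ne R$, this square is not surjective.
\end{enumerate}
\end{theorem}

In \cite{G} the second part has the further hypothesis that $x$ is a non-zero-divisor on $R/(y)$. We do not use it.

Most of the work in answering Landsburg's question lies in establishing the factorization for an actual ring. Grebennikov gives two ways to do so. One quotes the theory of Towber rings from \cite{EM}. The other is his classification theorem for \textit{principal localization squares}
$$
    \mc{F}_{loc}=\vcenter{\xymatrix{R \ar[r] \ar[d]^{g} & R_x \ar[d] \\ R' \ar[r] & R'_{g(x)}}},
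$$
in which $x\in R$ and $g(x)\in R'$ are non-zero-divisors.

\begin{theorem}[{\cite[Theorem 1.7]{G}}]
\label{thm:classification}
Let $Q=R/(x)$ be a (nonzero) Euclidean domain with fraction field $K$, and put $Q'=R'/(g(x))$. These two conditions are equivalent:
\begin{enumerate}
\item the map $Q\to Q'$ is injective and identifies $Q'$ with a ring between $Q$ and $K$;
\item the square $\mc{F}_{loc}$ is a strong Milnor patching diagram.
\end{enumerate}
\end{theorem}

His last theorem says that patching sufficiently many modules forces surjectivity.

\begin{theorem}[{\cite[Theorem 1.9]{G}}]
\label{thm:categories}
Let $\FF$ restrict to an equivalence from a full subcategory $\mc{C}$ of $R$-modules to a full subcategory $\mc{D}$ of $\PD(\mc{F})$. Assume that $\mc{C}$ contains $R$ and every ideal of $R$ that is a quotient of an object of $\mc{C}$, and that $\mc{D}$ contains $(R_1^2,R_2^2,X)$ for all $X\in\GL_2(S)$. Then the square is both cartesian and surjective.
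\end{theorem}

We prove all three theorems directly from the definitions. The only earlier proofs known to us are those of \cite{G}, and ours differ from them as follows.

\begin{itemize}
\item In section \ref{sec:examples}, non-surjectivity is read off from $R_x\cap R_y=R$, with no comparison of exponents. The factorization in theorem \ref{thm:examples}.1 is a single application of the hypothesis, and that step is the same as in \cite{G}. The appeal to Towber rings is replaced by a short direct argument, proposition \ref{prop:direct}.
\item In section \ref{sec:classification}, the implication $(1)\Rightarrow(2)$ is one minimal choice followed by Euclid's algorithm on one linear relation. This removes the Smith normal form and the factorization lemma \cite[Lemma 4.1]{G}. The converse compares two rows of one matrix equation. It needs neither the auxiliary ideals of \cite[Lemma 4.4]{G} nor their principality modulo $x$, and so holds for every domain $Q$.
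\item In section \ref{sec:other}, the universal property of a cokernel replaces the diagram chases and the successive proofs that a certain ideal is principal and that its generator is a unit. The inverse of $\FF$, which is prescribed in \cite{G}, need not be specified.
\end{itemize}

Several ideas are borrowed. Lifting elementary operations from a Euclidean quotient goes back to Seshadri \cite{S} and is used in \cite{G}. Simplifying a linear relation by such operations is familiar from the work of Cohn \cite{C}. Testing patching on a unipotent $2\times2$ matrix comes from \cite{L} and \cite{G}. Proposition \ref{prop:direct} is a matrix form of the classical extension of vector bundles across points of a regular surface; compare Horrocks \cite{H}.

\section{Preliminaries}

For a principal localization square we write $x$ also for $g(x)$, and put $S=R'_x$, $Q=R/(x)$ and $Q'=R'/(x)$. A bar denotes reduction modulo $x$. We have $R\subset R_x$ and $R'\subset S$. Matrices over $R_x$ and over $R'$ are multiplied with, or compared to, one another after mapping them to $S$; the map $g$ need not be injective.

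Being cartesian now means that every element of $R_x$ with image in $R'$ belongs to $R$. We include the proof of the standard criterion for this (see \cite[paragraph 2.2]{G}).

\begin{lemma}
\label{lem:cartesian}
The square $\mc{F}_{loc}$ is cartesian if and only if $Q\to Q'$ is injective.
\end{lemma}

\begin{proof}
If the square is cartesian and $g(r)\in xR'$, then $r/x$ has image in $R'$, so $r\in xR$. Conversely, let $Q\to Q'$ be injective and let $r/x^e$, $e\ge1$, have image in $R'$. Then $g(r)\in xR'$, so $r\in xR$ and $e$ can be lowered. Repeat until $e=0$.
\end{proof}

Since $\diag(A,A^{-1})$ has determinant $1$, a cartesian square $\mc{F}_{loc}$ is a strong Milnor patching diagram as soon as
\begin{equation}
\label{eq:factor}
    \SL_n(S)\subset\GL_n(R_x)\,\GL_n(R')\quad\text{for all } n.
\end{equation}

\section{Non-surjective examples}
\label{sec:examples}

Here $R'=R_y$, and all four rings lie in $R_{xy}$. The map $Q\to Q'=Q_y$ is injective because $y$ is a non-zero-divisor on $Q$. By lemma \ref{lem:cartesian} the square is cartesian, that is,
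$$
    R_x\cap R_y=R.
$$

\begin{proof}[\textbf{Proof of theorem \ref{thm:examples}.1}]
Given $C\in\SL_n(R_{xy})$, choose $m$ with $(xy)^mC\in\Mat_n(R)$, and factor this matrix over $R$ as $AB$ with $\det B=y^{mn}$. Then $\det A=x^{mn}$, and $C=(x^{-m}A)(y^{-m}B)$ proves \eqref{eq:factor}.
\end{proof}

\begin{proof}[\textbf{Proof of theorem \ref{thm:examples}.2}]
Suppose $1/(xy)=u+v$ with $u\in R_x$ and $v\in R_y$. Then $xu=1/y-xv$ and $yv=1/x-yu$ lie in $R_x\cap R_y=R$, so $1=y(xu)+x(yv)\in(x,y)$.
\end{proof}

In \cite[paragraph 2.1]{G}, rings satisfying the hypothesis of theorem \ref{thm:examples}.1 are supplied by a theorem of Estes and Matijevic. They are the factorial Noetherian rings of global dimension at most $2$ whose finitely generated projective modules are free, such as regular local rings of dimension $2$. The next proposition gives all the resulting squares without that theorem. It is not used elsewhere in this note.

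\begin{proposition}
\label{prop:direct}
Let $R$ be Noetherian of global dimension at most $2$, with all finitely generated projective modules free, and let $x,y$ be as in theorem \ref{thm:examples}. Then $\mc{L}(R,x,y)$ is a strong Milnor patching diagram.
\end{proposition}

\begin{proof}
For $C\in\SL_n(R_{xy})$ put $P=R_x^n\cap CR_y^n$, and choose $m$ with $(xy)^mC^{\pm1}\in\Mat_n(R)$. If $u=Cv\in P$, then
$$
    a=x^mu=(x^mC)v \quad\text{and}\quad b=y^mv=(y^mC^{-1})u
$$
have entries in $R_x\cap R_y=R$. This identifies $P$ with the kernel of the map $R^{2n}\to R^n$, $(a,b)\mapsto y^{2m}a-(xy)^mCb$. Hence $P$ is finitely generated projective, and so free.

Localization commutes with finite intersections, so $P_x=R_x^n$ and $P_y=CR_y^n$. A basis of $P$ therefore forms the columns of a matrix $B\in\GL_n(R_x)$ with $B^{-1}C\in\GL_n(R_y)$. This proves \eqref{eq:factor}.
\end{proof}

\begin{example}
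For a field $k$, the square $\mc{L}(k[x,y],x,y)$ has $Q=k[y]$ and $Q'=k[y^{\pm1}]$. The first proof of the next section thus shows, using only division of polynomials, that it is a strong Milnor patching diagram. It is not surjective, since $x^{-1}y^{-1}\notin k[x^{\pm1},y]+k[x,y^{\pm1}]$.
\end{example}

\section{Classification over a Euclidean quotient}
\label{sec:classification}

\begin{proof}[\textbf{Proof of theorem \ref{thm:classification}, $(1)\Rightarrow(2)$}]
The square is cartesian by lemma \ref{lem:cartesian}. Given $C\in\SL_n(S)$, choose $B\in\Mat_n(R_x)$ such that
$$
    X=BC\in\Mat_n(R'),\qquad \det B=x^e,
$$
with $e\ge0$ as small as possible; the matrix $x^mI$ is a candidate for large $m$. If $e=0$, then $C=B^{-1}X$ proves \eqref{eq:factor}.

Suppose $e>0$. Then $\det\bar X=0$, so the rows of $\bar X$ are linearly dependent over $K$. Clearing denominators gives
$$
    c_1\bar X_1+\dots+c_n\bar X_n=0,\qquad c_i\in Q\text{ not all zero}.
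$$
For $q\in R$ and $i\ne j$ we may add $q$ times row $i$ to row $j$, in both $B$ and $X$. This preserves $e$, and the relation persists with $c_i$ replaced by $c_i-\bar qc_j$. These replacements are the steps of Euclid's algorithm in $Q$, so we can arrange that exactly one coefficient $c_i$ is nonzero. Then $\bar X_i=0$, and dividing row $i$ of $B$ and of $X$ by $x$ contradicts the minimality of $e$.
\end{proof}

\begin{proof}[\textbf{Proof of theorem \ref{thm:classification}, $(2)\Rightarrow(1)$}]
By lemma \ref{lem:cartesian} we have $Q\subset Q'$. Let $a\in R'$ and $T=\left(\begin{smallmatrix}1&a/x\\0&1\end{smallmatrix}\right)$. Strong patching gives $U\in\GL_4(R_x)$ and $V\in\GL_4(R')$ with $U=\diag(T,T^{-1})V$. The first two rows read
$$
    xU_1=xV_1+aV_2,\qquad U_2=V_2.
$$
The left sides come from $R_x$ and the right sides from $R'$, so all of them come from $R$. Hence the row $w=\bar V_2$ satisfies
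$$
    w\in Q^4,\qquad \bar aw\in Q^4,
$$
and its entries generate the unit ideal of $Q'$ because $V$ is invertible.

Some entry of $w$ is therefore a nonzero element of $Q$ that multiplies $\bar a$ into $Q$. As $a$ is arbitrary, the localization of $Q'$ at $Q\setminus\{0\}$ is $K$. The localization map $Q'\to K$ is injective: if $q\bar a=0$ with $0\ne q\in Q$, then $q(\bar aw)=0$ in $Q^4$, so $\bar aw=0$, and so $\bar a=0$.
\end{proof}

\begin{remark}
The same proofs give theorem \ref{thm:classification} when $Q$ is a B\'ezout domain, that is, a domain whose finitely generated ideals are principal. Smith normal forms need not exist over such a domain, by a recent preprint of H\"agg and M\"ortberg \cite{HM}.

Only the use of Euclid's algorithm must be replaced. For $n\ge3$ we use the known argument that a B\'ezout domain has stable rank at most $2$. Write $c_1=da$ and $c_2=db$ with $pa+qb=1$, and replace $c_1,c_2$ by $c_1'=c_1+qc_3$ and $c_2'=c_2-pc_3$. Since $bc_1'-ac_2'=c_3$, the coefficients other than the third now generate the ideal $(c_1,\dots,c_n)$. Adding multiples of them, we turn the third coefficient into a generator of this ideal, and then use it to clear the others.

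This factors $\diag(A,A^{-1})$ unless $A$ has size $1$. In that case $A$ is a unit of $R'_x$. As $x$ is a prime non-zero-divisor of $R'$, we have $A=x^ju$ with $j\in\mathbb{Z}$ and $u$ a unit of $R'$. Then $\diag(x^j,x^{-j})\diag(u,u^{-1})$ is the required factorization.
\end{remark}

\section{Other categories of modules}
\label{sec:other}

\begin{proof}[\textbf{Proof of theorem \ref{thm:categories}}]
Put $O=\FF(R)=(R_1,R_2,\id)$. Its endomorphisms are the pairs $(r_1,r_2)$ with $h_1(r_1)=h_2(r_2)$, and $\FF$ sends multiplication by $r\in R$ to $(g_1(r),g_2(r))$. Since $\FF$ is fully faithful on $\mc{C}$, the square is cartesian.

For $s\in S$ consider the following diagram in $\mc{D}$:
$$
    O\xrightarrow{\ \inn_1\ }E\xrightarrow{\ \pr_2\ }O,
    \qquad
    E=\left(R_1^2,\ R_2^2,\ \begin{pmatrix}1&s\\0&1\end{pmatrix}\right).
$$
The projection $\pr_2$ is the cokernel of the inclusion $\inn_1$ over each of $R_1$, $R_2$ and $S$, hence in $\PD(\mc{F})$ and in its full subcategory $\mc{D}$. Through the equivalence, this diagram corresponds to a diagram $R\xrightarrow{i}N\xrightarrow{p}R$ in which $p$ is the cokernel of $i$ in $\mc{C}$.

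The ideal $J=p(N)$ lies in $\mc{C}$ by hypothesis. The map $N\to J$ induced by $p$ vanishes on $i(R)$, so it equals $fp$ for some $f\colon R\to J$. Regarding $f$ as an endomorphism of $R$, we have $fp=p$. Uniqueness in the universal property gives $f=\id_R$, and so $J=R$.

Thus $p$ has a section, and hence so does $\pr_2\colon E\to O$. Such a section is a pair of vectors $(a_1,1)\in R_1^2$ and $(a_2,1)\in R_2^2$ with $h_1(a_1)+s=h_2(a_2)$. Therefore $s\in h_1(R_1)+h_2(R_2)$.
\end{proof}

\end{document}
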